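\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\inj}[1]{\|#1\|_{*}}
\newcommand{\opnorm}[1]{\|#1\|_{\mathrm{op}}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}
\title[Spin Glasses with Correlated Couplings]
{The Parisi Formula for Gaussian Couplings with Unstructured Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Parisi formula for mean-field spin glasses whose couplings are jointly Gaussian but not independent. The covariance matrix may be singular and need not have any pattern. For the $p$-spin model on $N$ sites we only require that all correlations are $O(N^{1-p-\delta})$ for some $\delta>0$. Then the free energy at every temperature and the ground state energy have the same almost sure limits as for independent couplings. This holds for finite mixtures, with an external field, and for every permutation invariant spin distribution. The exponent is optimal: at $\delta=0$ there are couplings for which the free energy does not concentrate. For the Sherrington--Kirkpatrick model, the critical size of the correlations is thus $N^{-1}$ up to subpolynomial factors, whereas Gaussian interpolation requires correlations of size $o(N^{-2})$.
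\end{abstract}
\keywords{Spin glasses, Parisi formula, universality, correlated Gaussian tensors}
\subjclass[2020]{Primary: 82B44. Secondary: 60G15, 60B20}
\maketitle

\section{Introduction}

Mean-field spin glasses are basic models of disordered systems and of random optimization problems in high dimension. When the couplings are independent standard Gaussian variables, the limiting free energy is given by the Parisi formula. This was proved by Guerra \cite{Gue}, Talagrand \cite{Tal} and Panchenko \cite{Pan}. See \cite{AC} for zero temperature and \cite{Tal2,Chen} for spherical spins.

It is natural to ask which properties of the couplings are responsible for this limit. Normality is not: Carmona and Hu \cite{CH} and Chatterjee \cite{Cha} showed that, under mild moment conditions, independent couplings enter only through their means and variances. Much less is known about the role of independence. R\"ollin \cite{Rol} treats couplings which are locally dependent but uncorrelated. Nourdin, Peccati and Viens \cite{NPV} admit correlated couplings, using an interpolation on Wiener space. Certain unitarily invariant laws of the couplings are studied in the physics paper \cite{BGS}. If nothing is known except a uniform bound $\rho_N$ on the correlations, Gaussian interpolation gives an error of order $N^p\rho_N$ in the $p$-spin model, so it needs $\rho_N=o(N^{-p})$.

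For spectral problems one can go further. Fleermann and Heiny \cite{FH} proved that correlations of size $O(N^{-1-\delta})$ do not affect the limiting norm of a Gaussian sample covariance matrix, and that correlations of size $1/N$ can. Banerjee, Mukherjee and Pal \cite{BMP} obtained the analogue for the largest eigenvalue of a symmetric matrix, that is, for the ground state of the spherical $2$-spin model, and noted that $N^{-\delta}$ may be replaced by a negative power of $\log N$. Both papers expand high traces by Wick's formula. Such expansions see only the spectrum, and they do not determine the free energy of Ising spins or of interactions of order $p\ge3$. To our knowledge, the amount of correlation which the Parisi formula tolerates has remained unknown in all these cases.

We determine the critical exponent for every $p$. Theorem~\ref{thm:main} shows that correlations of size $O(N^{1-p-\delta})$ leave the free energy of every permutation invariant model asymptotically unchanged. Theorem~\ref{thm:sharp} shows that this is false for $\delta\le0$. We do not decide what happens when $N^{p-1}\rho_N$ tends to zero more slowly than every negative power of $N$.

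Near the critical exponent, the correlated Hamiltonian need not be uniformly close to an independent one under any coupling. We show instead that the difference is carried by a finite chain of subspaces of dimension $o(N)$. Along this chain, the local fields have the same empirical distributions as fields generated one step at a time in the independent model, and permutation invariance does the rest. Revealing Gaussian disorder along successive directions is the conditioning method of Bolthausen \cite{Bol}. The expansion of the Hamiltonian around a point of the ball is familiar from the generalized TAP approach \cite{CPS}, and coverings of subexponential size are used for the same purpose in \cite{CD}.

Section~\ref{sec:setup} describes the model and states the theorems. Section~\ref{sec:disorder} analyzes the correlated disorder, and Section~\ref{sec:free} deduces both theorems.

\section{Setup and Results}
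\label{sec:setup}

We write $[n]=\{1,\dots,n\}$. All Euclidean norms, including those of tensors, are denoted by $|\cdot|$, and $B_N$ is the closed unit ball of $\R^N$. Fix an integer $q\ge2$ and real numbers $b_2,\dots,b_q$. A family of couplings is an element $T=(T_2,\dots,T_q)$ of $\Hcal=\bigoplus_{p=2}^q(\R^N)^{\otimes p}$. Its energy per site is
\[
H_T(x)=\frac1{\sqrt N}\sum_{p=2}^q b_p\ip{T_p}{x^{\otimes p}},\qquad x\in B_N .
\]
Let $\nu=\nu_N$ be a probability measure on $B_N$, and let $\varphi=\varphi_N:B_N\to\R$ be continuous. The free energy at inverse temperature $\beta\in(0,\infty)$ is
\begin{equation}\label{eq:F}
F(T)=\frac1{\beta N}\log\int e^{\beta N(H_T(x)+\varphi(x))}\,\nu(dx).
\end{equation}
For $\beta=\infty$, we let $F(T)$ be the maximum of $H_T+\varphi$ on the support of $\nu$. The \emph{Ising model} has $\nu$ uniform on $\{\pm N^{-1/2}\}^N$, and the \emph{spherical model} has $\nu$ uniform on the unit sphere. In both, $\varphi=\theta m$, where $m(x)=N^{-1/2}\sum_i x(i)$ and $\theta\in\R$ is the external field.

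Throughout, $G$ is a standard Gaussian vector in $\Hcal$, so that $F(G)$ is the classical free energy. For the correlated couplings $J=J^{(N)}$ we make the following assumptions.
\begin{enumerate}
\item[(A1)] $J$ is a centered Gaussian vector in $\Hcal$ with covariance matrix $\Sigma=I+\Delta$.
\item[(A2)] There are $K,\delta>0$ such that for all $N$, all $2\le p,p'\le q$, and all $\mathbf i\in[N]^p$ and $\mathbf j\in[N]^{p'}$,
\[
|\Delta(\mathbf i,\mathbf j)|\le K N^{1-(p+p')/2-\delta}.
\]
\item[(A3)] $\nu$ and $\varphi$ are invariant under permutations of the coordinates.
\end{enumerate}
For two couplings of order $p$, the bound in (A2) is $KN^{1-p-\delta}$. Couplings of different orders may be correlated as well. The vectors $J^{(N)}$ live on one probability space, with an arbitrary joint law.

\begin{theorem}\label{thm:main}
Assume (A1), (A2) and (A3), and let $\beta\in(0,\infty]$. Then
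\[
F(J)-\E F(G)\xrightarrow[N\to\infty]{}0\qquad\text{almost surely}.
\]
In particular, in the Ising and spherical models, $F(J)$ converges almost surely to the same Parisi formula as $F(G)$, at every temperature and for every external field.
\end{theorem}

This includes the Sherrington--Kirkpatrick model in its usual form. If $(J'_{ij})_{i<j}$ are centered and jointly Gaussian with unit variances and correlations $O(N^{-1-\delta})$, put $J_{ij}=(J'_{ij}+G_{ij})/\sqrt2$ and $J_{ji}=(J'_{ij}-G_{ij})/\sqrt2$ for $i<j$, and $J_{ii}=G_{ii}$, with $G$ independent of $J'$. Then (A2) holds, and $H_J(x)=\sqrt{2/N}\sum_{i<j}J'_{ij}x(i)x(j)+o(1)$ uniformly on $B_N$ when $q=2$ and $b_2=1$.

The condition $\delta>0$ cannot be dropped. To see this we use the tensor version of the equicovariant ensemble of \cite{FH}.

\begin{theorem}\label{thm:sharp}
Consider the Ising model with $\theta=0$ and $\beta\in(0,\infty]$, where $b_p=1$ for one $p$ and the other coefficients vanish. Let $c>0$ and $1-p<\delta\le0$. There are a standard Gaussian variable $Z$ and, for all large $N$, centered jointly Gaussian couplings of order $p$ with unit variances and all correlations equal to $cN^{1-p-\delta}$, with the following properties.
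\begin{enumerate}[i)]
\item If $\delta=0$, each of the events
\[
\liminf_{N\to\infty}\,(F(J)-\E F(G))\ge1\qquad\text{and}\qquad\limsup_{N\to\infty}|F(J)-\E F(G)|\le\tfrac12
\]
has positive probability.
\item If $\delta<0$, then $N^{\delta/2}F(J)\to\sqrt c\,\max_{|t|\le1}Zt^p$ almost surely.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} cannot be obtained by coupling $J$ closely to $G$. Let $q=2$, let $N=2n$ be a power of two, and let $W$ be an $n\times n$ Hadamard matrix. Put $u=N^{-1/2}(1,\dots,1)^T$ and
\[
\Delta=uu^T\otimes O,\qquad O=\frac1{\sqrt n}\begin{pmatrix}0&W\\ W^T&0\end{pmatrix}.
\]
The variances equal one and the correlations are at most $\sqrt2N^{-3/2}$. The vector $J^Tu$ has covariance $I+O$, so it lies in a fixed subspace of dimension $N/2$. Hence $\opnorm{J-G}\ge(1-o(1))\sqrt{N/2}$ with high probability, under every coupling.

\section{Towards Theorem~\ref{thm:main}: Analysis of the Disorder}
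\label{sec:disorder}

After decreasing $\delta$, we may assume that $\delta<1$ and that, for large $N$,
\begin{equation}\label{eq:two}
\operatorname{tr}\Delta^2\le N^{2-2\delta},\qquad |\ip{t}{\Delta t'}|\le N^{-\delta}.
\end{equation}
Here $t$ and $t'$ are any tensor products of unit vectors, each having a standard basis vector among its factors. The second bound holds because such a tensor of order $p$ has $\ell^1$-norm at most $N^{(p-1)/2}$. We use (A2) only through \eqref{eq:two}.

Subsection~\ref{sec:prep} collects Gaussian estimates. In Subsection~\ref{sec:chain} we build the chain of subspaces and replace most of $J$ by independent disorder. Subsection~\ref{sec:fields} describes the remainder in terms of local fields, by means of a lemma which is proved in Subsection~\ref{sec:fieldproof}.

\subsection{Gaussian preparations}
\label{sec:prep}

Constants $C,c>0$ never depend on $N$ and may change from line to line. Define
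\[
\inj{T}=\frac1{\sqrt N}\sum_{p=2}^q\ \max_{x_1,\dots,x_p\in B_N}|\ip{T_p}{x_1\otimes\dots\otimes x_p}| .
\]
For a closed set $A\subseteq B_N$, let $F_A$ be defined like $F$, with $x$ restricted to $A$. We call $A$ \emph{admissible} if $F_A>-\infty$. In that case $F_A$ is convex, and
\begin{equation}\label{eq:lip}
|F_A(T)-F_A(T')|\le C\inj{T-T'}\le CN^{-1/2}|T-T'| .
\end{equation}

Let $X$ be a centered Gaussian vector in $\Hcal$ with $\Cov X\le\lambda I$. For $1$-Lipschitz $f$, Gaussian concentration \cite[Theorem 5.6]{BLM} states that
\begin{equation}\label{eq:conc}
\Prob(|f(X)-\E f(X)|>s)\le2e^{-s^2/(2\lambda)}.
\end{equation}
If $V\subseteq\R^N$ is a subspace, a union bound over a net of mesh $1/(2q)$ gives
\begin{equation}\label{eq:net}
\E\max_{x_1,\dots,x_p\in V\cap B_N}|\ip{X_p}{x_1\otimes\dots\otimes x_p}|\le C\sqrt{\lambda\dim V}.
\end{equation}
In particular $\E\inj G\le C$. Since $\Sigma\le2N^{1-\delta}I$, we infer from \eqref{eq:conc} and the Borel--Cantelli lemma that
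\begin{equation}\label{eq:as}
f_N(J)-\E f_N(J)\to0\quad\text{a.s., whenever $f_N$ is $CN^{-1/2}$-Lipschitz.}
\end{equation}

We write $P_V$ for the orthogonal projection onto $V$, and $P_V^\perp=I-P_V$. Splitting each factor $\R^N$ as $V\oplus V^\perp$ decomposes $\Hcal$ into orthogonal summands. Let $\Pi_V$ be the projection onto the summands with at most one factor $V^\perp$. Then $\Pi_V^\perp=I-\Pi_V$ projects onto those with at least two, and $\inj{\Pi_V^\perp T}\le2^q\inj T$.

Fix an integer $L\ge2/\delta$ and put $\kappa=1/L$. For $a\in[p]$, let $X^{p,a}$ be the tensor $X_p$ written as an $N\times N^{p-1}$ matrix whose row index is the $a$-th index of $X_p$. We say that $V$ \emph{absorbs} $X$ if
\begin{equation}\label{eq:absorb}
\E|y^TX^{p,a}|^2\le N^{1-\kappa}\qquad\text{for all $p$, all $a\in[p]$ and all }y\in V^\perp\cap B_N .
\end{equation}
Every larger subspace then absorbs $X$ as well.

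\begin{lemma}\label{lem:absorb}
Let $X$ be a centered Gaussian vector in $\Hcal$.
\begin{enumerate}[i)]
\item Some subspace of dimension at most $qN^{\kappa-1}\E|X|^2$ absorbs $X$.
\item If $V$ absorbs $X$, then $\E\inj{\Pi_V^\perp X}\le CN^{-\kappa/2}\sqrt{\log N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=N^{1-\kappa}$. For $i)$, the matrix $\E X^{p,a}(X^{p,a})^T$ has trace $\E|X_p|^2$, so at most $\E|X_p|^2/s$ of its eigenvalues exceed $s$. Take the span of the corresponding eigenvectors, over all $p$ and $a$.

For $ii)$, it suffices to fix $p$ and $a\ne a'$ in $[p]$, and to bound $\ip{X_p}{x_1\otimes\dots\otimes x_p}$ over all $x_1,\dots,x_p\in B_N$ with $x_a,x_{a'}\in V^\perp$. Write $Y=X^{p,a}$, $R=\E Y^TY$ and $t=\bigotimes_{r\ne a}x_r$. The quantity in question equals
\[
x_a^TYt=x_a^T\,\widetilde Y\,(R+sI)^{1/2}t,\qquad \widetilde Y=P_V^\perp Y(R+sI)^{-1/2}.
\]
By \eqref{eq:absorb} we have $t^TRt=\E|Yt|^2\le\E|x_{a'}^TX^{p,a'}|^2\le s$, so that $|(R+sI)^{1/2}t|\le\sqrt{2s}$. Moreover,
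\[
\E\widetilde Y^T\widetilde Y\le I,\qquad \E\widetilde Y\widetilde Y^T\le s^{-1}P_V^\perp(\E YY^T)P_V^\perp\le I .
\]
A centered Gaussian $d_1\times d_2$ matrix with these two properties has expected operator norm at most $\sqrt{2\log(d_1+d_2)}$, see \cite[Theorem 4.1.1]{Tro}. This proves $ii)$.
\end{proof}

\subsection{A chain of subspaces}
\label{sec:chain}

For $j\in[L]$ put $\Lambda_j=2N^{1-j\kappa}$, so that $\Lambda_1>\dots>\Lambda_L=2$. Write $J=J_j^{\le}+J_j^{>}$, where $J_j^>$ is the projection of $J$ onto the eigenspaces of $\Sigma$ with eigenvalue larger than $\Lambda_j$. The two parts are independent, and $J_1^>=0$. Since $\lambda\le4(\lambda-1)^2/\Lambda_j$ for $\lambda>\Lambda_j$, we obtain from \eqref{eq:two} that
\[
\E|J_j^>|^2\le4N^{2-2\delta}/\Lambda_j,\qquad \E|\Delta G|^2\le N^{2-2\delta}.
\]
Lemma~\ref{lem:absorb} $i)$ thus provides deterministic subspaces
\[
\{0\}=U_0\subseteq U_1\subseteq\dots\subseteq U_L=U
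\]
such that $U_{j-1}$ absorbs $J_j^>$ for every $j\in[L]$, $U$ absorbs $\Delta G$, and $\dim U_j\le CN^{(j+2)\kappa-2\delta}$. As $2\kappa\le\delta$, this implies
\begin{equation}\label{eq:dim}
\Lambda_j\dim U_j\le CN^{1-\delta},\qquad j\in[L].
\end{equation}
In particular $\dim U=o(N)$. Inequality \eqref{eq:dim} is the key to the proof. It says that functions of $J_j^\le$ concentrate well enough for a union bound over $U_j$, while $J_j^>$ is already absorbed one step earlier.

From now on, $G$ is independent of $J$, and we set
\[
\widehat J=\Pi_UJ+\Pi_U^\perp G .
\]

\begin{lemma}\label{lem:decouple}
We have $\E F(J)-\E F(\widehat J)\to0$.
\end{lemma}

\begin{proof}
The covariance matrices differ by $\Delta-\Pi_U\Delta\Pi_U$. For $t\in\Hcal$ and $\eta>0$,
\[
|\ip{t}{(\Delta-\Pi_U\Delta\Pi_U)t}|=|\ip{t+\Pi_Ut}{\Delta\Pi_U^\perp t}|\le\eta|t|^2+\eta^{-1}|\Delta\Pi_U^\perp t|^2 .
\]
The right-hand side is the variance of $\ip tX$, where $X=\eta^{1/2}G'+\eta^{-1/2}\Pi_U^\perp\Delta G''$ and $G',G''$ are further independent copies of $G$. Hence $\Cov J\le\Cov(\widehat J+X)$ and $\Cov\widehat J\le\Cov(J+X)$. By Jensen's inequality, the expectation of a convex function of a centered Gaussian vector increases with the covariance. Together with \eqref{eq:lip} and Lemma~\ref{lem:absorb} $ii)$, this gives
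\[
|\E F(J)-\E F(\widehat J)|\le C\,\E\inj X\le C\sqrt\eta+o(1).
\]
Now let $\eta\to0$.
\end{proof}

\subsection{Local fields}
\label{sec:fields}

Let $Q_j=P_{U_j}-P_{U_{j-1}}$. A \emph{frame} is an orthonormal system $e=(e_1,\dots,e_d)$, possibly empty, in which each $e_k$ lies in the range of some $Q_j$. We call $j=\ell(k)$ the \emph{level} of $e_k$, and $(d,\ell)$ the \emph{shape} of the frame. Let $S_j$ be the span of the vectors of level at most $j$, and put $S=S_L$.

A \emph{pattern} $\tau$ consists of an order $p$, a slot $a\in[p]$, and indices $k_r\in[d]$ for $r\in[p]\setminus\{a\}$. Its level is $\ell(\tau)=\max_r\ell(k_r)$. For $v\in\R^N$, let $\iota_\tau v\in\Hcal$ be the tensor product with $v$ in slot $a$ and $e_{k_r}$ in each other slot $r$. Then $\iota_\tau:\R^N\to\Hcal$ is an isometry. The \emph{local fields} of the frame are the vectors
\begin{equation}\label{eq:fields}
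h_\tau=\iota_\tau^*J^\le_{\ell(\tau)}\in\R^N .
\end{equation}
Those of level $j$ depend only on the frame vectors of level at most $j$. For $0\le j\le L$ we define
\begin{equation}\label{eq:Tj}
T^j(e,h)=\sum_{\ell(\tau)\le j}\iota_\tau P^\perp_{S_{\ell(\tau)}}h_\tau .
\end{equation}
At a site $i\in[N]$, we separate the fields of level $j$ from the data which precede them:
\[
h^j_i=(h_\tau(i))_{\ell(\tau)=j},\qquad
z^j_i=\Big((\sqrt Ne_k(i))_{\ell(k)\le j},\ (h_\tau(i))_{\ell(\tau)<j}\Big).
\]
The \emph{empirical law} of such an array is its distribution for uniformly chosen $i\in[N]$. We write $\gamma$ for the standard Gaussian measure in the appropriate dimension.

\begin{lemma}\label{lem:fields}
Almost surely, the following holds for every shape and every $j\in[L]$.
\begin{enumerate}[i)]
\item For patterns $\tau,\tau'$ of level $j$, we have $N^{-1}\ip{h_\tau}{h_{\tau'}}\to\mathbf 1_{\{\tau=\tau'\}}$, uniformly over all frames of this shape.
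\item Choose, along any subsequence, frames of this shape and vectors $w\in U_j\cap B_N$. If the empirical law of $(z_i^j,\sqrt Nw(i))$ converges weakly to $\mu$, then that of $(z_i^j,\sqrt Nw(i),h_i^j)$ converges weakly to $\mu\otimes\gamma$.
\end{enumerate}
\end{lemma}

The frames and the vectors $w$ may depend on $J$. Before proving the lemma, we use it to express the Hamiltonian through the local fields.

\begin{lemma}\label{lem:rep}
There is a constant $C_0$, not depending on the shape, such that almost surely the following holds for every shape. For large $N$, all frames of this shape, all $x\in B_N$ and all values of $G$,
\[
\big|H_{\widehat J}(x)-H_{T^L(e,h)+\Pi_S^\perp G}(x)\big|\le o(1)+C_0(1+\inj G)\dist(P_Ux,S),
\]
where the $o(1)$ is uniform in $e$, $x$ and $G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:absorb} $ii)$, \eqref{eq:net}, \eqref{eq:dim} and \eqref{eq:as}, almost surely, for all $j$ and $p$,
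\begin{equation}\label{eq:small}
\inj{\Pi^\perp_{U_{j-1}}J_j^>}\to0,\qquad
\max_{x_1,\dots,x_p\in U_j\cap B_N}|\ip{J_j^\le}{x_1\otimes\dots\otimes x_p}|=o(\sqrt N).
\end{equation}
Write $T^L=T^L(e,h)$. We claim that, uniformly,
\begin{equation}\label{eq:multi}
\ip{\Pi_UJ-T^L}{x_1\otimes\dots\otimes x_p}=o(\sqrt N)\qquad\text{if $x_r\in B_N$ and $P_Ux_r\in S$ for all }r .
\end{equation}
By multilinearity, we may assume that each $x_r$ is either a frame vector or an element of $U^\perp$. In the latter case we give it level $L+1$. Put $t=x_1\otimes\dots\otimes x_p$, and let $j$ be the second largest of the $p$ levels, counted with multiplicity. A summand of \eqref{eq:Tj} with slot $a$ is orthogonal to $t$ unless the level of $x_a$ is strictly larger than all other levels and the pattern is formed by the other factors.

\noindent\underline{Case 1: $j=L+1$.} Both $\Pi_UJ$ and $T^L$ are orthogonal to $t$.

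\noindent\underline{Case 2: $j\le L$, and one factor $x_a$ has level larger than $j$.} Two factors are orthogonal to $U_{j-1}$, so \eqref{eq:small} gives $\ip{\Pi_UJ}t=\ip Jt=\ip{J_j^\le}t+o(\sqrt N)$. The factors other than $x_a$ form a pattern $\tau$ of level $j$, and $\ip{J_j^\le}t=\ip{h_\tau}{x_a}=\ip{T^L}t$.

\noindent\underline{Case 3: $j\le L$ is also the largest level.} Again $\ip{\Pi_UJ}t=\ip{J_j^\le}t+o(\sqrt N)$. This is $o(\sqrt N)$ by \eqref{eq:small}, since all factors lie in $U_j$. Moreover $\ip{T^L}t=0$.

This proves \eqref{eq:multi}. Next, fix $p$, $a$ and $j$. On a product of unit vectors, the corresponding summands of \eqref{eq:Tj} contribute $\ip{\sum_\tau c_\tau h_\tau}{P^\perp_{S_j}x_a}$ with $\sum_\tau c_\tau^2\le1$. By Lemma~\ref{lem:fields} $i)$, this is at most $2\sqrt N$ in absolute value for large $N$. Hence $\inj{T^L}\le2q^2L$. Any $x_1,\dots,x_p\in B_N$ satisfy the condition in \eqref{eq:multi} for some frame with at most $qL$ vectors, so $\inj{\Pi_UJ}\le3q^2L$ for large $N$.

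Finally, let $x'=P_Sx+P_U^\perp x\in B_N$. Since $P_Ux'=P_Sx'$, we have $H_{\Pi_U^\perp G}(x')=H_{\Pi_S^\perp G}(x')$. By \eqref{eq:multi}, the two Hamiltonians in the lemma differ by $o(1)$ at $x'$. It remains to note that $|x-x'|=\dist(P_Ux,S)$ and that $H_T$ is $C\inj T$-Lipschitz on $B_N$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:fields}}
\label{sec:fieldproof}

Fix a shape and a level $j$, and discard the frame vectors of higher level. We first consider a deterministic frame $e$ and a deterministic $w\in U_j\cap B_N$. Let $K_i$ be the covariance matrix of
\[
\xi_i=\big((\iota_\tau^*J_j^\le)(i)\big)_{\ell(\tau)\le j}.
\]
We claim that, uniformly in $e$,
\begin{equation}\label{eq:cov}
\frac1N\sum_{i=1}^N\big|K_i(\tau,\tau')-\mathbf 1_{\{\tau=\tau'\}}\big|\le CN^{-\kappa/2}\qquad\text{if }\ell(\tau')\le\ell(\tau)=j .
\end{equation}
Let $v_i$ be the $i$-th standard basis vector. Then
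\[
K_i(\tau,\tau')=\ip{\iota_\tau v_i}{\iota_{\tau'}v_i}+\ip{\iota_\tau v_i}{\Delta\iota_{\tau'}v_i}
-\Cov\big((\iota_\tau^*J_j^>)(i),(\iota_{\tau'}^*J_j^>)(i)\big).
\]
The first term equals $\mathbf 1_{\{\tau=\tau'\}}$ unless the patterns have the same order and different slots. In that case it is bounded by some product $|e_k(i)e_{k'}(i)|$, whose sum over $i$ is at most one. The second term is at most $N^{-\delta}$ in absolute value, by \eqref{eq:two}. For the third, note that $\tau$ contains a vector orthogonal to $U_{j-1}$, so that $\E|\iota_\tau^*J_j^>|^2\le N^{1-\kappa}$ by \eqref{eq:absorb}. Also $\E|\iota_{\tau'}^*J_j^>|^2\le\E|\iota_{\tau'}^*J|^2\le2N$ by \eqref{eq:two}. The Cauchy--Schwarz inequality now yields \eqref{eq:cov}.

Let $f$ be smooth with compact support, abbreviate $y_i=(z_i^j,\sqrt Nw(i))$, and put
\[
\Phi(e,w)=\frac1N\sum_{i=1}^N\Big(f(y_i,h_i^j)-\int f(y_i,g)\,\gamma(dg)\Big).
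\]
We condition on $J_j^>$. For $l<j$, the difference $J_l^\le-J_j^\le$ is a function of $J_j^>$. Thus the fields of level at most $j$ at site $i$ equal $\xi_i$ plus a constant vector, whose components of level $j$ vanish. The second term in $\Phi$ corresponds to replacing these components of $\xi_i$ by independent standard Gaussian variables. This changes $K_i$ only in the rows and columns of level $j$. For centered Gaussian vectors $\xi,\xi'$ with covariances $K,K'$ and a function $\psi$ with bounded second derivatives, interpolation and integration by parts give
\[
|\E\psi(\xi)-\E\psi(\xi')|\le\frac12\sum_{r,r'}|K(r,r')-K'(r,r')|\,\|\partial_r\partial_{r'}\psi\|_\infty .
\]
Therefore $|\E[\Phi\mid J_j^>]|\le CN^{-\kappa/2}$ by \eqref{eq:cov}. Since $\Phi$ is a $CN^{-1/2}$-Lipschitz function of $J_j^\le$, \eqref{eq:conc} shows that for fixed $s>0$ and large $N$,
\begin{equation}\label{eq:tail}
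\Prob(|\Phi(e,w)|>s)\le2\exp(-cs^2N/\Lambda_j).
\end{equation}
For $\tau,\tau'$ of level $j$, the variables $N^{-1/2}|h_\tau\pm h_{\tau'}|$ are also $CN^{-1/2}$-Lipschitz functions of $J_j^\le$. Their variances are at most $C\Lambda_j/N=o(1)$, and by \eqref{eq:cov} their second moments tend to $2\pm2\cdot\mathbf 1_{\{\tau=\tau'\}}$. Hence their deviations from the square roots of these limits satisfy \eqref{eq:tail} as well.

The set of pairs $(e,w)$ contains a net of mesh $N^{-q-1}$ with at most $\exp(C\dim U_j\log N)$ points. By \eqref{eq:dim}, the exponent is $o(N/\Lambda_j)$. Since $N/\Lambda_j\ge N^\kappa/2$, the union bound of \eqref{eq:tail} over this net is summable in $N$. By Markov's inequality, almost surely $|J|\le N^q$ for large $N$, and then all quantities above are $CN^q$-Lipschitz in $(e,w)$. So they converge almost surely, uniformly in $(e,w)$.

Polarization gives $i)$. For $ii)$, let $f$ run through a countable set which is uniformly dense among the continuous functions of compact support. The joint empirical laws are tight by $i)$, and $\Phi\to0$ identifies each of their limit points as $\mu\otimes\gamma$. Since there are countably many shapes, the lemma follows. \qed

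\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:sharp}: Analysis of the Free Energy}
\label{sec:free}

Let $\E_G$ denote expectation over $G$ alone. We fix a realization of the sequence $(J^{(N)})_N$ for which the conclusions of Lemmas~\ref{lem:fields} and~\ref{lem:rep} hold, and prove that
\begin{equation}\label{eq:goal}
\E_GF(\widehat J)-\E F(G)\to0 .
\end{equation}
This implies Theorem~\ref{thm:main}. Indeed, \eqref{eq:as} applies to the function $J\mapsto\E_GF(\widehat J)$, so \eqref{eq:goal} gives $\E F(\widehat J)-\E F(G)\to0$. Lemma~\ref{lem:decouple} and \eqref{eq:as}, now applied to $F$, complete the argument.

The upper and lower bounds in \eqref{eq:goal} are established in Subsections~\ref{sec:upper} and~\ref{sec:lower}. Both use the comparison of Subsection~\ref{sec:cond}. Theorem~\ref{thm:sharp} is proved in Subsection~\ref{sec:sharp}.

\subsection{Conditional free energies}
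\label{sec:cond}

Formula \eqref{eq:Tj} makes sense for any orthonormal system $e$ with assigned levels and any vectors $h_\tau$. For admissible $A$ we put
\[
\Psi_A^j(e,h)=\E_GF_A\big(T^j(e,h)+\Pi^\perp_{S_j}G\big).
\]
This depends only on the data of level at most $j$, and $\Psi^0_{B_N}=\E F(G)$. In this subsection, constants may depend on the shape up to level $j$, but not on $A$. We record three properties.

First, (A3) implies that for every permutation $\pi$ of the coordinates,
\begin{equation}\label{eq:equiv}
\Psi^j_{\pi A}(\pi e,\pi h)=\Psi_A^j(e,h).
\end{equation}
Second, if all fields have norm at most $2\sqrt N$, then
\begin{equation}\label{eq:psilip}
|\Psi_A^j(e,h)-\Psi_A^j(e',h')|\le C\,d_j\big((e,h),(e',h')\big),
\end{equation}
where $d_j^2=\sum_{\ell(k)\le j}|e_k-e'_k|^2+N^{-1}\sum_{\ell(\tau)\le j}|h_\tau-h'_\tau|^2$. This follows from \eqref{eq:lip}, \eqref{eq:Tj} and the bound $\inj{(\Pi_V^\perp-\Pi_{V'}^\perp)G}\le C\opnorm{P_V-P_{V'}}\inj G$.

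Third, write $h^{<}$ for the fields of level less than $j$, and let $g=(g_\tau)_{\ell(\tau)=j}$ consist of independent standard Gaussian vectors in $\R^N$. Then
\begin{equation}\label{eq:mart}
\E_g\Psi_A^j(e,(h^<,g))=\Psi_A^{j-1}(e,h)+O(N^{-1/2}).
\end{equation}
To see this, split each tensor factor into $S_j^\perp$ and the lines spanned by the vectors $e_k$ of level at most $j$. Sorting the summands by the number of factors $S_j^\perp$ gives the orthogonal decomposition
\[
\Pi^\perp_{S_{j-1}}=\Pi^\perp_{S_j}+\sum_{\ell(\tau)=j}\iota_\tau P^\perp_{S_j}\iota_\tau^*+R,
\]
where $R$ is a projection of bounded rank. The corresponding components of $G$ are independent, and $\E\inj{RG}\le CN^{-1/2}$. This proves \eqref{eq:mart}.

Our aim is to remove the expectation from \eqref{eq:mart} when $g$ is replaced by the local fields \eqref{eq:fields}. Consider frames of a fixed shape along a subsequence. By Lemma~\ref{lem:fields} $i)$, the empirical law of $z^j$ has bounded second moments. We may therefore pass to a further subsequence along which it converges weakly to some $\mu$.

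Take a finite partition of the space of values of $z^j$ into cells whose boundaries are $\mu$-null, independently of $N$. It divides $[N]$ into \emph{classes} $\{i:z_i^j\in\text{cell}\}$. A class is called \emph{free} if its cell has positive $\mu$-measure and diameter at most $\eta$. Let $W\subseteq[N]$ be the union of the other classes. We speak of an \emph{$\eta$-partition} if $\#W\le\eta N$ for large $N$. Such partitions exist for every $\eta\in(0,1)$, and they can be chosen to refine any given finite partition into cells with $\mu$-null boundaries: cut a large box into small ones by $\mu$-null hyperplanes. The \emph{group} $\Gamma$ of the partition consists of the permutations which preserve each free class and fix $W$ pointwise.

\begin{lemma}\label{lem:step}
Let $\Gamma$ be the group of an $\eta$-partition for $z^j$, and let $A=A_N$ be admissible and $\Gamma$-invariant. Then the local fields satisfy
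\[
\limsup_N|\Psi_A^j(e,h)-\Psi_A^{j-1}(e,h)|\le C\eta^{1/4}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:fields} with $w=0$, the empirical law of $(z^j,h^j)$ tends to $\mu\otimes\gamma$, and the second moments of $h^j$ converge to those of $\gamma$. In particular, $|h^j|^2$ is uniformly integrable under the empirical law. On each free class, the empirical law of $h^j$ thus tends to $\gamma$ in the quadratic Wasserstein distance. The same holds in probability for $g_i=(g_\tau(i))_{\ell(\tau)=j}$. On $W$, truncation at any $s>0$ gives
\[
\limsup_N\frac1N\sum_{i\in W}|h_i^j|^2\le\eta s+\int(|y|^2-s)_+\,\gamma(dy)\le\eta s+\frac Cs ,
\]
and likewise for $g$. We choose $s=\eta^{-1/2}$.

An optimal coupling of two empirical laws with equally many points is given by a permutation. So with probability tending to one, there is a $\pi\in\Gamma$ with
\[
\frac1N\sum_{\ell(\tau)=j}|h_\tau-\pi g_\tau|^2\le C\sqrt\eta .
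\]
Every element of $\Gamma$ moves each $z_i^j$ by at most $\eta$. Hence \eqref{eq:equiv} and \eqref{eq:psilip} give, with probability tending to one,
\begin{align*}
\Psi_A^j(e,h)&=\Psi_A^j(e,(h^<,\pi g))+O(\eta^{1/4})\\
&=\Psi_A^j(\pi^{-1}e,(\pi^{-1}h^<,g))+O(\eta^{1/4})=\Psi_A^j(e,(h^<,g))+O(\eta^{1/4}).
\end{align*}
The function $g\mapsto\Psi_A^j(e,(h^<,g))$ is $CN^{-1/2}$-Lipschitz, so it concentrates around its mean. An application of \eqref{eq:mart} finishes the proof.
\end{proof}

For the lower bound we must also be able to impose constraints on the spins.

\begin{lemma}\label{lem:restrict}
Let $\Gamma$ be a group of permutations, let $A$ be admissible and $\Gamma$-invariant, and let $A'\subseteq A$ be closed. Assume that $\Prob(\pi x\in A')\ge3/4$ for every $x\in A$, where $\pi$ is uniform on $\Gamma$. Assume also that all fields have norm at most $2\sqrt N$, and that $d_j((e,h),(\pi e,\pi h))\le\eta$ for all $\pi\in\Gamma$. Then $A'$ is admissible, and
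\[
\Psi_{A'}^j(e,h)\ge\Psi_A^j(e,h)-C\eta-CN^{-1/2}.
\]
\end{lemma}

\begin{proof}
Put $X=T^j(e,h)+\Pi_{S_j}^\perp G$, and fix $G$ for the moment. For $\beta<\infty$, the Gibbs measure on $A$ gives the set $\pi^{-1}A'$ an expected mass of at least $3/4$. This mass is therefore at least $1/2$ with probability at least $1/2$. For $\beta=\infty$, a given maximizer lies in $\pi^{-1}A'$ with probability at least $3/4$. In both cases, Fubini's theorem provides a deterministic $\pi\in\Gamma$ for which
\[
\Prob_G\Big(F_{\pi^{-1}A'}(X)\ge F_A(X)-\frac{\log2}{\beta N}\Big)\ge\frac12 .
\]
In particular $A'$ is admissible. Both free energies have variance at most $C/N$, by \eqref{eq:lip} and \eqref{eq:conc}. It follows that $\Psi^j_{\pi^{-1}A'}(e,h)\ge\Psi_A^j(e,h)-CN^{-1/2}$. Now use \eqref{eq:equiv} and \eqref{eq:psilip}.
\end{proof}

\subsection{The upper bound}
\label{sec:upper}

Fix $\varepsilon\in(0,1)$ and an $\varepsilon$-net $\mathcal N$ of $U\cap B_N$ with $\log\#\mathcal N=o(N)$. For $u\in\mathcal N$, normalize the nonzero vectors among $Q_1u,\dots,Q_Lu$. This gives a frame $e^u$ whose span $S^u$ contains $u$. Let $h^u$ be its local fields. The sets $\{x\in B_N:|P_Ux-u|\le\varepsilon\}$ cover $B_N$. Applying Lemma~\ref{lem:rep} on each of them, we get
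\[
F(\widehat J)\le\frac{\log\#\mathcal N}{\beta N}+\max_{u\in\mathcal N}F\big(T^L(e^u,h^u)+\Pi^\perp_{S^u}G\big)+C_0(1+\inj G)\varepsilon+o(1).
\]
By \eqref{eq:lip} and \eqref{eq:conc}, exchanging $\E_G$ with the maximum costs at most $C\sqrt{(1+\log\#\mathcal N)/N}=o(1)$. Therefore
\[
\E_GF(\widehat J)\le\max_{u\in\mathcal N}\Psi^L_{B_N}(e^u,h^u)+C\varepsilon+o(1).
\]
Choose a maximizing frame for each $N$. Every subsequence has a further one along which the shape is constant and the empirical laws of $z^1,\dots,z^L$ converge. Lemma~\ref{lem:step}, with $A=B_N$ and arbitrarily small $\eta$, shows that along it
\[
\Psi^L_{B_N}=\Psi^{L-1}_{B_N}+o(1)=\dots=\Psi^0_{B_N}+o(1)=\E F(G)+o(1).
\]
As $\varepsilon$ was arbitrary, $\limsup_N(\E_GF(\widehat J)-\E F(G))\le0$.

\subsection{The lower bound}
\label{sec:lower}

Fix $\varepsilon>0$, and restrict $N$ to a subsequence along which the left-hand side of \eqref{eq:goal} tends to its lower limit. We will pass to further subsequences finitely many times. Our task is to construct a frame, together with a set of spins on which $P_Ux$ is close to $S$ and which carries almost all of the free energy.

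\noindent\underline{Step 1: Construction.}
We define successively finer partitions $\Pcal_0,\Pcal_1',\Pcal_1,\dots,\Pcal_L',\Pcal_L$ of $[N]$, each with a bounded number of classes. Let $M_j$ and $M_j'$ be the orthogonal projections of $\R^N$ which average a vector over the classes of $\Pcal_j$ and $\Pcal_j'$. The partition $\Pcal_0$ has the single free class $[N]$, its group is the full symmetric group, and we put $W_0=\emptyset$ and $A_0=B_N$.

Suppose that stage $j-1$ is complete. As frame vectors of level $j$ we take an orthonormal basis of the range of $Q_jM_{j-1}$. Their number is bounded. We pass to a subsequence along which it is constant and the empirical law of $z^j$ converges. Let $\Pcal_j'$ be an $\eta_j$-partition for $z^j$ which refines $\Pcal_{j-1}$, and let $W_j$ be the union of its classes that are not free. Such a refinement exists because $z^j$ contains all data used to define $\Pcal_{j-1}$.

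Next, choose a step function $\psi$ with $\int|y-\psi(y)|^2\gamma(dy)\le\eta_j^2$, having finitely many level sets, all with positive $\gamma$-measure and null boundary. Obtain $\Pcal_j$ by splitting the classes of $\Pcal_j'$ according to the value of $\psi(h_i^j)$. The parts of free classes are again called free, and the group of $\Pcal_j$ is defined as before. By Lemma~\ref{lem:fields}, every free class of $\Pcal_j$ has at least $c_jN$ elements for some $c_j>0$. By the same lemma, for large $N$, every $\pi$ in the group of $\Pcal_j$ satisfies $d_j((e,h),(\pi e,\pi h))\le3\eta_j$.

The shape up to level $j$ and the constant $c_{j-1}$, where $c_0=1$, are known before $\eta_j$ is chosen. We take $\eta_j\le\varepsilon^2c_{j-1}/8$ so small that the error $C\eta_j^{1/4}$ in Lemma~\ref{lem:step} and the error $3C\eta_j$ in Lemma~\ref{lem:restrict}, both at level $j$, are at most $\varepsilon$. Finally we set
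\begin{align*}
A_j&=\{x\in A_{j-1}:\ |(M_j'-M_{j-1})x|\le j\varepsilon,\ |x_{W_j}|\le j\varepsilon\},\qquad j\in[L],\\
A_{L+1}&=\{x\in A_L:\ |P_U(I-M_L)x|\le(L+1)\varepsilon\},
\end{align*}
where $x_W$ is the restriction of $x$ to $W$. For $j\in[L]$, the set $A_j$ is invariant under the groups of $\Pcal_j'$ and $\Pcal_j$.

\noindent\underline{Step 2: The constraints cost little free energy.}
Let $1\le j\le L+1$ and $x\in A_{j-1}$, and let $\pi$ be uniform on the group of $\Pcal_{j-1}$. The vector $(I-M_{j-1})\pi x$ has norm at most $(j-1)\varepsilon$ on $W_{j-1}$. Its remaining part $v$ is permuted uniformly within each free class and sums to zero there. Hence $\E vv^T\le(c_{j-1}N-1)^{-1}I$, so that $\E|P_Vv|^2\to0$ whenever $\dim V=o(N)$. For $j\le L$ we let $V$ be the range of $M_j'$, noting that $M_j'-M_{j-1}=M_j'(I-M_{j-1})$. For $j=L+1$ we take $V=U$. For $j\le L$ we also have
\[
|(\pi x)_{W_j\cap W_{j-1}}|\le(j-1)\varepsilon,\qquad
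\E|(\pi x)_{W_j\setminus W_{j-1}}|^2\le\frac{\eta_j}{c_{j-1}}\le\frac{\varepsilon^2}8 .
\]
By Markov's inequality, $\Prob(\pi x\in A_j)\ge3/4$ for large $N$, uniformly in $x$. Lemmas~\ref{lem:restrict} and~\ref{lem:step} now give
\[
\Psi^{j-1}_{A_j}\ge\Psi^{j-1}_{A_{j-1}}-\varepsilon-o(1)\quad(j\le L+1),\qquad
\Psi^j_{A_j}\ge\Psi^{j-1}_{A_j}-\varepsilon-o(1)\quad(j\le L).
\]
Adding these inequalities, we find
\begin{equation}\label{eq:lower}
\Psi^L_{A_{L+1}}(e,h)\ge\E F(G)-(2L+1)\varepsilon-o(1).
\end{equation}

\noindent\underline{Step 3: The constraints force $P_Ux$ to be close to $S$.}
We first show that, uniformly in $x\in A_{L+1}$,
\begin{equation}\label{eq:orth}
|P_{U_l}(M_l-M_l')x|\le l\varepsilon+o(1),\qquad l\in[L].
\end{equation}
The vector $(M_l-M_l')x$ has norm at most $l\varepsilon$ on $W_l$. Call its remaining part $v$. On the sites for which $z_i^l$ lies in the cell $D$ of a free class and $h_i^l$ lies in the level set $D'$ of the step function, $\sqrt Nv(i)$ equals a constant $\alpha(D,D')$. These constants are bounded by $c_l^{-1/2}$, and $v$ sums to zero on each free class of $\Pcal_l'$.

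Take any choice of $x\in A_{L+1}$ and $w\in U_l\cap B_N$ along a subsequence. We may assume that the constants $\alpha(D,D')$ converge to limits $\bar\alpha(D,D')$, and that the empirical law of $(z_i^l,\sqrt Nw(i))$ converges to some $\mu$. Since $\sqrt Nw(i)$ has bounded empirical second moment, Lemma~\ref{lem:fields} $ii)$ yields
\[
\ip wv\to\sum_D\Big(\int_{D\times\R}\omega\,\mu(dz,d\omega)\Big)\sum_{D'}\bar\alpha(D,D')\gamma(D').
\]
By the same lemma, the vanishing class sums of $v$ imply that every inner sum is zero. Thus $|P_{U_l}v|\to0$ uniformly, which proves \eqref{eq:orth}.

By construction, $Q_jM_{j-1}x\in S$. Moreover,
\[
I-M_{j-1}=\sum_{l=j}^L\big[(M_l'-M_{l-1})+(M_l-M_l')\big]+(I-M_L),
\]
and $|Q_jy|\le|P_{U_l}y|$ for $l\ge j$. The constraints and \eqref{eq:orth} therefore show that, uniformly in $x\in A_{L+1}$,
\[
\dist(P_Ux,S)\le\sum_{j=1}^L|Q_j(I-M_{j-1})x|\le L(2L+1)(L+1)\varepsilon+o(1).
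\]

\noindent\underline{Step 4: Conclusion.}
Lemma~\ref{lem:rep}, Step 3 and \eqref{eq:lower} give
\[
\E_GF(\widehat J)\ge\E_GF_{A_{L+1}}(\widehat J)\ge\Psi^L_{A_{L+1}}(e,h)-C\varepsilon-o(1)\ge\E F(G)-C\varepsilon-o(1).
\]
Here $C$ does not depend on $\varepsilon$, because $C_0$ does not depend on the shape. Letting $\varepsilon\to0$, we obtain \eqref{eq:goal}, and Theorem~\ref{thm:main} is proved. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
\label{sec:sharp}

Put $\rho=cN^{1-p-\delta}$, which tends to zero. Let $Z$ be standard Gaussian and independent of the vectors $G$ for all $N$. For large $N$ define
\[
J(\mathbf i)=\sqrt{1-\rho}\,G(\mathbf i)+\sqrt\rho\,Z,\qquad\mathbf i\in[N]^p .
\]
These couplings have the required covariance, and
\begin{equation}\label{eq:equi}
H_J(x)=\sqrt{1-\rho}\,H_G(x)+\sqrt c\,N^{-\delta/2}Z\,m(x)^p .
\end{equation}
By \eqref{eq:conc} and \eqref{eq:net}, $\inj G$ is almost surely bounded in $N$. The free energy differs from the maximal energy by at most $\beta^{-1}\log2$, and the values of $m$ form a grid of mesh $2/N$ in $[-1,1]$. So for $\delta<0$, statement $ii)$ follows from \eqref{eq:equi}.

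Now let $\delta=0$. Since $|m|\le1$ and $F(G)-\E F(G)\to0$ almost surely, \eqref{eq:equi} gives
\[
\limsup_N|F(J)-\E F(G)|\le\sqrt c\,|Z|\qquad\text{almost surely}.
\]
On the other hand, keep in \eqref{eq:F} only the configuration $u$ with $m(u)=1$. As $H_G(u)\to0$ almost surely and $\E F(G)\le C$, we obtain
\[
\liminf_N\,(F(J)-\E F(G))\ge\sqrt c\,Z-\beta^{-1}\log2-C\qquad\text{almost surely}.
\]
Small values of $|Z|$ and large values of $Z$ both have positive probability, which proves $i)$. \qed

\end{document}
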